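\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cX{\mathcal X}\def\cO{\mathcal O}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Rel}{Rel}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\ext}[1]{{\wedge^{#1}\R}}
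\newcommand{\sym}[2]{\langle #1,#2\rangle}

\title{The Bloch--Beilinson filtration on tropical Chow groups of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the tropical Chow group of points of the Berkovich skeleton of any smooth variety with a projective polystable model. There is no restriction on the dimension, the characteristic, the singularities of the skeleton or its real periods. The group has a filtration of Bloch--Beilinson type, whose graded pieces are determined by tropical forms, their periods, and the exterior powers of $\R$ over $\Q$. In particular, it is finite-dimensional if and only if the Berkovich space has no rational homology in degree at least two. We also show that every tropical linear equivalence between zero-cycles lifts to a rational equivalence, so that the group computed is an explicit quotient of the algebraic Chow group. For maximally degenerate Calabi--Yau $n$-folds over $\C((t))$ it is $\Z\oplus\wedge^n_\Q(\R/\Q)$.
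\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Algebraic Chow groups}
Let $X$ be a smooth projective complex variety, and let $\CH_0(X)_{\hom}$ be its group of zero-cycles of degree zero modulo rational equivalence. This group is called \emph{finite-dimensional} if, for some $N$, each of its elements is a sum of $N$ differences of points. Mumford \cite{Mum} and Roitman \cite{Roi71} proved that a non-zero holomorphic form of degree at least two rules this out.

Their theorem is the first piece of a largely conjectural picture \cite{Blo,Jan}. The generalised Bloch conjecture asserts the converse: without such forms, the Albanese map should be an isomorphism. A proof for surfaces has recently been announced \cite{OAI}. More precisely, Bloch and Beilinson predict a finite filtration on $\CH_0(X)$ whose $p$-th graded piece is governed by the $p$-forms. They also predict that, up to torsion, the length of this filtration is bounded in terms of the transcendence degree of the field of definition. Two known results that fit into the picture are Roitman's theorem that the Albanese map is bijective on torsion \cite{Roi80}, and the existence of a distinguished zero-cycle on a K3 surface \cite{BV}.

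\subsection{Tropical Chow groups}
On a tropical space $B$, one defines $\CH_0(B)$ by dividing the group of zero-cycles by the divisors of piecewise linear functions on tropical curves \cite{AHR}. Mu\~niz-Brea \cite{MB} proved the analogue of the Mumford--Roitman theorem when $B$ is a compact integral affine manifold, and verified the converse for a family of Klein bottles.

Most varieties do not tropicalise to affine manifolds. K3 surfaces already require singular affine structures, and in general the tropicalisation is not a topological manifold. We work in this general setting.

Throughout, $K$ is an algebraically closed complete non-archimedean field with value group $\R$, valuation ring $K^\circ$ and residue field $k$; the Novikov field over $\C$ is an example. We fix a connected smooth projective $K$-variety $X$ of dimension $n\ge1$ with a \emph{projective polystable model}. This is a projective model with local equations $\prod_v z_v=t_j$, $1\le j\le r$, in disjoint sets of variables (Definition~\ref{def:model}). The numbers $w_j=\val t_j>0$ are arbitrary reals. The \emph{skeleton} $B$ of the model is a complex of products of simplices, with one cell $\sigma$ for each stratum $Y_\sigma$ of the special fibre. There is a deformation retraction
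$$\trop:X^{an}\to B$$
of the Berkovich space of $X$. Tropical curves in $B$ satisfy a balancing condition dictated by intersection numbers on the strata, and they define the group $\CH_0(B)$ (Definition~\ref{def:chow}). When the strata are toric varieties meeting along their toric boundaries, $B$ is an integral affine manifold and this is the usual balancing condition.

\subsection{Main results}
Exterior powers of $\R$ and its quotients are taken over $\Q$, with the convention $\ext0=\Z$. In Definition~\ref{def:forms} we introduce the finite-dimensional $\Q$-vector space $\Omega^p$ of \emph{tropical $p$-forms} on $B$, its dual $\Omega_p$, and a finitely generated group of \emph{periods} $\Pi_p\subset\Omega_p\otimes\R$. All three are obtained by linear algebra from the $w_j$ and the intersection numbers on the strata. Our main result is the following.

\begin{mainthm}[= Theorem~\ref{thm:structure}]\label{A}
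There is a filtration $\CH_0(B)=F^0\supset F^1\supset\dots\supset F^{n+1}=0$ with $F^1=\CH_0(B)_{\hom}$ and
$$
F^p/F^{p+1}\;\cong\;\frac{\Omega_p\otimes\ext p}{\Pi_p\wedge\ext{p-1}}\qquad(p\ge1).
$$
Moreover $\dim\Omega_p=\dim H_p(X^{an};\Q)$, and $\Pi_1$ is a lattice in $\Omega_1\otimes\R$.
\end{mainthm}

The statement holds with integer coefficients. We write $\Alb(B)=(\Omega_1\otimes\R)/\Pi_1$, and $\alb:F^1\to\Alb(B)$ for the projection. When all $w_j$ are rational, for instance when the model comes from a discrete valuation ring, the result reads (Corollary~\ref{cor:rational})
\begin{equation}\label{eq:rational}
\CH_0(B)\;\cong\;\Z\;\oplus\;\big(H_1(X^{an};\Z)\otimes\R/\Z\big)\;\oplus\;\bigoplus_{p\ge2}H_p(X^{an};\Q)\otimes\wedge^p(\R/\Q).
\end{equation}
So in this case the group depends only on the homotopy type of $X^{an}$.

Theorem~\ref{A} gives tropical versions of both the Mumford--Roitman theorem and the generalised Bloch conjecture, in the form of a topological criterion.

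\begin{mainthm}[= Theorem~\ref{thm:dimension}]\label{B}
The following are equivalent:
\begin{enumerate}
\item $\CH_0(B)_{\hom}$ is finite-dimensional;
\item $\alb:\CH_0(B)_{\hom}\to\Alb(B)$ is an isomorphism;
\item $B$ has no non-zero tropical $p$-form with $p\ge2$;
\item $H_p(X^{an};\Q)=0$ for all $p\ge2$.
\end{enumerate}
\end{mainthm}

We also obtain the analogues of Roitman's torsion theorem and of the bound by the transcendence degree (Corollary~\ref{cor:roitman}), and of the Beauville--Voisin class and O'Grady's filtration (Proposition~\ref{pr:CY}).

A tropical curve need not come from an algebraic one. As observed in \cite{MB}, such curves could in principle impose additional relations. Our last result says that they never do.

\begin{mainthm}[= Theorem~\ref{thm:lifting}]\label{C}
Every zero-cycle on $B$ that is linearly equivalent to zero is the tropicalisation of a zero-cycle on $X$ that is rationally equivalent to zero. Tropicalisation induces an isomorphism
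$$
\CH_0(X)\big/\big\langle [P]-[P']:\trop P=\trop P'\big\rangle\;\cong\;\CH_0(B).
$$
\end{mainthm}

\begin{rmk}
The existence of the model is our only hypothesis. In residue characteristic zero it is provided by semistable reduction, over a curve \cite{KKMS} or over a base of higher dimension \cite{ALT}, possibly after a birational modification of $X$. We treat only zero-cycles, and we use projectivity, so the non-polarised affine manifolds of \cite{MB} are not covered. We make no claim about the size of the kernel of $\CH_0(X)\to\CH_0(B)$, and hence none about the algebraic Bloch conjecture.
\end{rmk}

\subsection{Connections to other work}
For curves, Theorem~\ref{A} is the tropical Abel--Jacobi theorem of Mikhalkin--Zharkov \cite{MZ08}. Theorem~\ref{C} for curves is due to Baker--Rabinoff \cite{BR}, and their result is an input to our proof. In higher dimension the closest work is \cite{MB}, which bounds the dimension of families of equivalent cycles by an isotropy argument. Here we find generators and relations for the Chow group instead. Tropical Chow groups of points are related to Lagrangian cobordism groups by Sheridan--Smith \cite{SS}, and explicit relations on powers of tropical curves were constructed by Corradini \cite{Cor}.

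The balancing condition on a skeleton goes back to Cartwright \cite{Car} and Yu \cite{Yu}, and our forms are in the spirit of \cite{GJR}. The map $\Omega^p\to H^p(B;\R)$ and the periods are versions of the eigenwave of \cite{MZ14} and the monodromy map of \cite{Liu}. For smooth projective tropical varieties, the corresponding isomorphism is part of the Hodge theory of Amini--Piquerez \cite{AP}. Skeleta are rarely smooth in that sense, and we rely only on the Hodge index theorem on the strata.

Exterior powers of $\R$ over $\Q$ are familiar from scissors congruence and from the Sah--Arnoux--Fathi invariant of interval exchanges. They play the role that absolute differentials play in the work of Green--Griffiths \cite{GG}. The shape of \eqref{eq:rational} is also suggested by the description of rigid analytic motives in \cite{AGV}.

The proof has two parts. In Section~\ref{sec:presentation} we present $\CH_0(B)$ in terms of the cellular chains of $B$. The relations mix cells of consecutive dimensions, so relations in low degree could combine to kill classes deep in the filtration. In Section~\ref{sec:forms} we show that nothing is killed beyond the periods. This is reminiscent of Deligne's degeneration theorem \cite{Del}. We prove it by a local-to-global identity in the style of Garland \cite{Gar}, which plays the Hodge index theorem on the strata against the Alexandrov--Fenchel inequality on the cells.

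\section{Preliminaries}

\subsection{Background on skeleta}

\begin{defn}\label{def:model}
A \emph{projective polystable model} of $X$ consists of a projective $K^\circ$-scheme $\cX$ with generic fibre $X$, elements $t_1,\dots,t_r\in K^\circ$ of valuations $w_j\in(0,\infty)$, and effective Cartier divisors $Y_v$ indexed by a finite set $V=V_1\sqcup\dots\sqcup V_r$, subject to the following condition. Let $y$ be a point of the special fibre $\cX_k$, and put $I=\{v:y\in Y_v\}$. Then a neighbourhood of $y$ is \'etale over
\begin{equation}\label{eq:chart}
\Spec K^\circ[z_v\ (v\in I),\,z'_1,\dots,z'_l]\Big/\Big(\prod_{v\in I\cap V_j}z_v-t_j\Big)_{1\le j\le r},
\end{equation}
and on this neighbourhood $Y_v$ is defined by $z_v$ if $v\in I$ and is empty otherwise.
\end{defn}

The case $r=1$ is that of a strictly semistable model. A \emph{stratum} $Y_\sigma$ is a connected component of $\cX_k\cap\bigcap_{v\in I(\sigma)}Y_v$, where $I(\sigma)\subset V$ meets every $V_j$. Put $I_j(\sigma)=I(\sigma)\cap V_j$ and $d_j(\sigma)=|I_j(\sigma)|-1$. The corresponding \emph{cell} and its tangent lattice are
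$$
\sigma=\Big\{x\in\R_{\ge0}^{I(\sigma)}:\sum_{v\in I_j(\sigma)}x_v=w_j\ \forall j\Big\},\qquad
T_\sigma=\Big\{u\in\Z^{I(\sigma)}:\sum_{v\in I_j(\sigma)}u_v=0\ \forall j\Big\}.
$$
The stratum $Y_\sigma$ is smooth and projective of dimension $n-\dim\sigma$. We write $\sigma^\circ$ for the relative interior of $\sigma$, and $Y_\sigma^\circ$ for the complement in $Y_\sigma$ of the smaller strata.

The skeleton $B$ is obtained by gluing the cells, $\tau$ being a face of $\sigma$ when $Y_\sigma\subset Y_\tau$. A point of $X^{an}$ with reduction in $Y^\circ_\sigma$ is sent by $\trop$ to $(\val z_v)_v\in\sigma^\circ$. Berkovich \cite{Ber} showed that $B$ embeds in $X^{an}$ and that $\trop$ is a deformation retraction. In particular $B$ is connected and has the homology of $X^{an}$.

If $\tau$ is a facet of $\sigma$, we call $\sigma$ a \emph{cofacet} of $\tau$. In that case $I(\sigma)=I(\tau)\cup\{v\}$, and we say that $\tau$ is a facet of \emph{type} $j$ if $v\in V_j$. For $v\notin I(\tau)$, the divisor $Y_v|_{Y_\tau}$ is the disjoint union of the $Y_\sigma$ over the cofacets with new index $v$. Since $\sum_{v\in V_j}Y_v$ is the divisor of $t_j$, we have
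\begin{equation}\label{eq:trivial}
\cO_\cX\Big(\sum_{v\in V_j}Y_v\Big)\cong\cO_\cX .
\end{equation}

An orientation of a $p$-cell $\sigma$ is a generator $[\sigma]$ of $\wedge^pT_\sigma$. It induces the orientation of a facet $\tau$ for which $[\sigma]$ is a positive multiple of $u\wedge[\tau]$, with $u$ pointing outwards. Cofacets of an oriented cell are always oriented so as to induce its orientation. Let $C_p$ be the group of integral cellular $p$-chains of $B$. The boundary operator decomposes as $\partial=\sum_j\partial_j$, where $\partial_j\sigma$ is the sum of the facets of type $j$. Thus $\partial_j\sigma=0$ if $d_j(\sigma)=0$.

Fix an ample line bundle $L$ on $\cX$. We use the \emph{Hodge index theorem} in the following form, valid in every characteristic \cite[Exp.~XIII]{SGA}. If $Y$ is smooth, projective and connected of dimension $e\ge2$, and $D$ is an $\R$-divisor with $D\cdot L^{e-1}=0$, then $D^2\cdot L^{e-2}\le0$, with equality only if $D$ is numerically trivial.

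\subsection{Tropical linear equivalence}
For a cell $\tau$, let $N_\tau=\varinjlim_{\sigma\supset\tau}T_\sigma$. An element of $N_\tau$ has one integer coordinate for each $v\in I(\tau)$ and one for each cofacet of $\tau$, and for each $j$ the coordinates belonging to $V_j$ add up to zero. By \eqref{eq:trivial}, a curve $C\subset Y_\tau$ defines an element
$$
\gamma_C=\big((Y_v\cdot C)_{v\in I(\tau)},\ (Y_\sigma\cdot C)_{\sigma\text{ cofacet of }\tau}\big)\in N_\tau .
$$
If $\rho$ is a face of $\tau$, the natural map $N_\tau\to N_\rho$ takes $\gamma_C$ to the element defined by the same curve in $Y_\rho$. This is seen by restricting the boundary divisors of $Y_\rho$ to $Y_\tau$.

\begin{defn}\label{def:chow}
A \emph{tropical curve} in $B$ is a continuous map $h:G\to B$ from a compact metric graph such that:
\begin{itemize}
\item after subdividing $G$, each edge is mapped affinely into a cell $\sigma$, with derivative in $T_\sigma$;
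\item for each $\xi\in G$ with $h(\xi)\in\tau^\circ$, the sum $\gamma_\xi\in N_\tau$ of the outgoing derivatives at $\xi$ is a rational linear combination of elements $\gamma_C$ with $C\subset Y_\tau$.
\end{itemize}
For a continuous piecewise linear $f:G\to\R$ with integer slopes, $\dv f$ is the divisor whose coefficient at $\xi$ is the sum of the outgoing slopes. Let $Z_0(B)$ be the free abelian group on the points of $B$, and $R_0(B)$ the subgroup generated by all cycles $h_*\dv f$. We put $\CH_0(B)=Z_0(B)/R_0(B)$.
\end{defn}

\subsection{Tropicalisation of algebraic curves}
Let $Z\to X$ be a morphism from a smooth projective connected curve, and let $h:Z^{an}\to B$ be the induced map. The morphism extends to a semistable model of $Z$ with smooth components, and we may refine the model so that any given point of type 2 is a vertex. Let $G\subset Z^{an}$ be its skeleton. We use two facts about a non-zero rational function $\varphi$ on $Z$.
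\begin{itemize}
\item \emph{The slope formula} \cite[Theorem 5.15]{BPR}. The function $\val\varphi$ is piecewise linear on $G$ with integer slopes, and its divisor is the retraction of $\dv\varphi$ to $G$. Let $\xi$ be a vertex, corresponding to a component $E$, and rescale $\varphi$ to have valuation zero at $\xi$. Then the outgoing slope in the direction given by $y\in E$ is the order at $y$ of the reduction of $\varphi$.
\item \emph{Lifting} \cite{BR}. Every divisor $\dv f$ on $G$ is the retraction of some $\dv\varphi$. (Here we use that the value group is $\R$.)
\end{itemize}
The next lemma is essentially the balancing theorem of \cite{Yu}.

\begin{lem}\label{lem:balancing}
The map $h$ factors through the retraction to $G$, and $h|_G$ is a tropical curve. If $\xi$ is a vertex with component $E$ and $h(\xi)\in\tau^\circ$, then $\gamma_\xi=\gamma_C$, where $C$ is the push-forward of $E$ to $Y_\tau$.
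\end{lem}
\begin{proof}
The complement of the vertices in $Z^{an}$ is a disjoint union of open discs and annuli, each mapping into one chart. On these the $z_v$ are invertible analytic functions. So $\val z_v$ is constant on each disc, and is an affine function with integer slope of the valuation of the coordinate on each annulus.

It remains to compute $\gamma_\xi$. The generic point of $E$ maps to $Y_\tau^\circ$. For $v\in I(\tau)$, choose $a\in K$ with $\val a=h(\xi)_v$. The reductions of the functions $z_v/a$ in the various charts define a rational section of the pull-back of $\cO(Y_v)$ to $E$. By the slope formula, the $v$-coordinate of $\gamma_\xi$ is its degree $Y_v\cdot C$. For a cofacet $\sigma$ with new index $v$, the $\sigma$-coordinate of $\gamma_\xi$ is the sum of the orders of $z_v$ at the points of $E$ above $Y_\sigma$. This sum is $Y_\sigma\cdot C$.
\end{proof}

Let $R^{alg}\subset Z_0(B)$ be the image of the group of zero-cycles on $X$ that are rationally equivalent to zero. By the above, $R^{alg}$ is generated by the cycles $h_*\dv f$, where $h$ comes from an algebraic curve and $f$ is arbitrary. In particular $R^{alg}\subset R_0(B)$. We will need two kinds of algebraic curves.

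\begin{lem}\label{lem:fourterm}
The map $X(K)\to B$ is surjective. The group $R^{alg}$ contains every \emph{four-term cycle}
\begin{equation}\label{eq:fourterm}
[x]-[x+su]-[x+s'u]+[x+(s+s')u],
\end{equation}
where $s,s'\in\R$, $u\in T_\sigma$, and the four points lie in the cell $\sigma$.
\end{lem}
\begin{proof}
Choose a closed point $y\in Y^\circ_\sigma$ and a chart \eqref{eq:chart} sending $y$ to the origin. Being \'etale, the chart identifies the analytic domain of points reducing to $y$ with the domain $|z_v|<1$, $|z'_i|<1$. Hence every point of $\sigma^\circ$ lifts to $X(K)$.

Let $u\ne0$. Replacing $\sigma$ by a face, we may assume that the line through the four points meets $\sigma^\circ$ in an open segment $J$. Choose $a_v\in K$ with $\val a_v=x_v$ and $\prod_{v\in I_j(\sigma)}a_v=t_j$. Pull back the curve
$$\lambda\mapsto(z_v=a_v\lambda^{u_v},\ z'_i=0),\qquad\lambda\in\mathbb G_m,$$
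along the chart, and compactify. One component $Z$ of the result contains the annulus $\{\lambda:x+\val(\lambda)u\in J\}$, on which $h=x+\val(\lambda)u$. Since $h$ is injective on the central segment of this annulus, that segment lies in $G$.

Consider the trapezoidal function of $\val\lambda$ with slopes $0,1,0,-1,0$ and breaks at the four given points, vanishing outside them. Extend it by zero to $Z^{an}$ and restrict it to $G$. The image of its divisor is \eqref{eq:fourterm}, up to sign.
\end{proof}

\begin{lem}\label{lem:vertex}
Let $x\in\tau^\circ$, and let $C\subset Y_\tau$ be an integral curve meeting $Y^\circ_\tau$. Then there is an algebraic curve $Z\to X$ with a vertex $\xi$ such that $h(\xi)=x$ and $\gamma_\xi=\gamma_C$.
\end{lem}
\begin{proof}
Take a chart at a smooth point $y$ of $C\cap Y_\tau^\circ$, and choose $a_v$ as in the previous proof. The equations $z_v=a_v$ for $v\in I(\tau)$ define a smooth $K^\circ$-scheme. Since all $x_v$ are positive, its special fibre is $Y_\tau$ near $y$. Now $C$ is cut out near $y$ by functions with independent differentials. Lifting these functions gives a smooth relative curve over $K^\circ$ whose special fibre is a neighbourhood of $y$ in $C$.

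Let $Z$ be the smooth compactification of its generic fibre, and $\xi$ the point of type 2 reducing to the generic point of $C$. Then $h(\xi)=x$, and the component of $\xi$ maps birationally to $C$. We conclude by Lemma~\ref{lem:balancing}.
\end{proof}

\section{A presentation of the tropical Chow group}\label{sec:presentation}

\subsection{Relations inside a cell}
Let $U(\sigma)$ be the free abelian group on the points of $\sigma$ modulo the four-term cycles. Define $U(B)$ in the same way, so that $U(B)=\varinjlim_\sigma U(\sigma)$.

For a lattice $T$, consider the commutative graded ring
$$
A(T)=\bigoplus_{p\ge0}\wedge^pT\otimes\ext p,\qquad (a\otimes s)(b\otimes s')=(a\wedge b)\otimes(s\wedge s').
$$
Its part of positive degree is a nilpotent ideal and a $\Q$-vector space. So the exponential series defines a homomorphism $\exp:T\otimes\R\to A(T)^\times$, and $\exp(u\otimes s)=1+u\otimes s$.

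\begin{lem}\label{lem:cell}
For any vertex $o$ of $\sigma$, the map $[x]\mapsto\exp(x-o)$ is an isomorphism $U(\sigma)\to A(T_\sigma)$.
\end{lem}
\begin{proof}
The map kills \eqref{eq:fourterm} because $(u\otimes s)(u\otimes s')=0$. The $x_v$ with $v\notin I(o)$ are coordinates $y_1,\dots,y_d$ on $\sigma$, and they identify $T_\sigma$ with $\Z^d$. In these coordinates $\sigma$ contains a cube $[0,\epsilon]^d$ and is stable under decreasing coordinates towards zero. For small $s_i>0$, an element $\prod_{i\in I}(e_i\otimes s_i)$ is the image of the alternating sum of the vertices of a box. Such elements generate $A(T_\sigma)$, so the map is surjective.

We now construct a left inverse. The tautological map $F:\sigma\to U(\sigma)$ is, in each variable, a constant plus an additive function. An additive function on $[0,\epsilon]$ extends uniquely to $\R$. Hence the restriction of $F$ to the cube extends to a map $\tilde F$ on $\R^d$ with the same property. Increasing one coordinate at a time shows that $\tilde F=F$ on $\sigma$.

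For fixed $u\in\Z^d$, evaluate $\tilde F$ on \eqref{eq:fourterm}. This gives a function of $(x,s,s')\in\R^{d+2}$ whose finite differences of order $d+1$ vanish. It is zero on a non-empty open set. Any point belongs to an arithmetic progression with $d+1$ consecutive terms in that set, so the function is zero everywhere. Thus $\tilde F$ factors through the quotient $A'$ of the group ring $\Z[\R^d]$ by the ideal generated by all $([su]-1)([s'u]-1)$.

In $A'$ put $\varepsilon_i(s)=[se_i]-1$. The relation for $u=e_i$ gives $\varepsilon_i(s)\varepsilon_i(s')=0$, so $\varepsilon_i$ is additive. The relation for $u=e_i+e_j$ then gives
$$\varepsilon_i(s)\varepsilon_j(s')+\varepsilon_i(s')\varepsilon_j(s)=0.$$
Therefore $\varepsilon_{i_1}(s_1)\cdots\varepsilon_{i_p}(s_p)$ is multi-additive and antisymmetric in $s_1,\dots,s_p$. Since $\R\otimes_\Z\R=\R\otimes_\Q\R$, it factors through $\ext p$. We obtain a homomorphism $A(T_\sigma)\to A'$ taking $\exp(y)=\prod_i(1+e_i\otimes y_i)$ to $[y]$. Its composition with $\tilde F$ is the required left inverse.
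\end{proof}

Thus $U(\sigma)$ is a free $A(T_\sigma)$-module of rank one, generated by the class of any point. The module structure does not depend on $o$ and is compatible with inclusions of faces. For an oriented $p$-cell $\sigma$ and $s\in\ext p$, define
$$
\sym\sigma s=([\sigma]\otimes s)\cdot[x]\in U(\sigma).
$$
This is independent of $x\in\sigma$, because $[\sigma]\otimes s$ has top degree. We extend the symbol linearly to chains, allowing rational chains when $p\ge1$. Expanding the exponential gives
\begin{equation}\label{eq:point}
[x]=\sum_{p\ge0}\ \sum_{i_1<\dots<i_p}\sym{\rho_{i_1\dots i_p}}{y_{i_1}\wedge\dots\wedge y_{i_p}},
\end{equation}
where $\rho_{i_1\dots i_p}$ is the face of $\sigma$ through $o$ with orientation $e_{i_1}\wedge\dots\wedge e_{i_p}$.

\begin{lem}\label{lem:U}
The symbols identify $U(B)$ with the quotient of $\bigoplus_pC_p\otimes\ext p$ by the relations
\begin{equation}\label{eq:R1}
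\sym{\partial_j\sigma}{s}=\sym{\sigma}{w_j\wedge s},\qquad d_j(\sigma)\ge1,\quad s\in\ext{\dim\sigma-1}.
\end{equation}
\end{lem}
\begin{proof}
We first check \eqref{eq:R1}. The facet $\{x_v=0\}$ has orientation $-\iota_{dx_v}[\sigma]$, so the orientations of the facets of type $j$ add up to zero. Fix a vertex $o$ of $\sigma$. Exactly one facet $\tau$ of type $j$ misses $o$. It contains a vertex $o'=o+w_ju$, where $u\wedge[\tau]=[\sigma]$. Hence
$$
\sym{\partial_j\sigma}s=([\tau]\otimes s)([o']-[o])=(u\otimes w_j)([\tau]\otimes s)[o]=\sym\sigma{w_j\wedge s}.
$$

Both groups in the statement are colimits over the cells, so it suffices to treat one cell $\sigma$ together with its faces. Write $I(o)=\{v_1,\dots,v_r\}$ with $v_j\in V_j$. If $\rho$ is a face with $v_j\notin I(\rho)$, apply \eqref{eq:R1} to the face with index set $I(\rho)\cup\{v_j\}$. This rewrites $\sym\rho s$ in terms of faces whose index sets contain $v_j$ and are unchanged outside $V_j$. Hence the presented group is a quotient of $\bigoplus_{\rho\ni o}\ext{\dim\rho}$. By Lemma~\ref{lem:cell}, this direct sum maps bijectively to $U(\sigma)$.
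\end{proof}

\subsection{Relations at a vertex}
For an oriented $(p-1)$-cell $\rho$ and a curve $C\subset Y_\rho$, put
$$
\rho\cdot C=\sum_{\sigma\text{ cofacet of }\rho}(Y_\sigma\cdot C)\,\sigma\in C_p .
$$
Let $\Rel_p\subset C_p\otimes\Q$ be the $\Q$-span of these chains, with $\Rel_0=0$.

\begin{prop}\label{pr:presentation}
We have $R_0(B)=R^{alg}$. The group $\CH_0(B)$ is the quotient of $\bigoplus_pC_p\otimes\ext p$ by the relations \eqref{eq:R1} and
\begin{equation}\label{eq:R2}
\sym zs=0,\qquad z\in\Rel_p,\quad s\in\ext p .
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:fourterm}, both $R^{alg}$ and $R_0(B)$ contain the four-term cycles, so we may work in $U(B)$. The module structures on the $U(\sigma)$, for $\sigma\supset\tau$, combine to a bi-additive product
$$(N_\tau\otimes\R)\times U(\tau)\to U(B).$$
Let $M\subset U(B)$ be generated by the elements $(\gamma_C\otimes c)\cdot a$, for all cells $\tau$, curves $C\subset Y_\tau$, $c\in\R$ and $a\in U(\tau)$. We show that $M$ is the image of both $R_0(B)$ and $R^{alg}$.

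Let $h:G\to B$ be a tropical curve and $f$ a function on it. Subdivide $G$ so that both are affine on edges. Consider an edge from $\xi$ to $\xi'$ of length $\ell$, on which $h$ has derivative $u$ and $f$ has slope $m$. Then $[h(\xi')]=(1+u\otimes\ell)[h(\xi)]$. In particular, $[h(\xi)]$ and $[h(\xi')]$ have the same product with any $u\otimes c$. Since $m\ell=f(\xi')-f(\xi)$, the contribution of the edge to $h_*\dv f$ is
$$
m\big([h(\xi)]-[h(\xi')]\big)=(u\otimes f(\xi))[h(\xi)]+((-u)\otimes f(\xi'))[h(\xi')].
$$
Summing over the edges gives
\begin{equation}\label{eq:divisor}
h_*\dv f=\sum_{\xi}(\gamma_\xi\otimes f(\xi))\cdot[h(\xi)]\qquad\text{in }U(B).
\end{equation}
By the balancing condition this lies in $M$.

Conversely, take the curve given by Lemma~\ref{lem:vertex}, and a function $f$ equal to $c$ at $\xi$ and to zero at the other vertices of its skeleton. Break points of $f$ inside edges contribute nothing to \eqref{eq:divisor}, since the two outgoing derivatives of $h$ cancel there. So the image of $R^{alg}$ contains $(\gamma_C\otimes c)[x]$ whenever $x\in\tau^\circ$ and $C$ meets $Y_\tau^\circ$.

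These elements generate $M$, for two reasons. First, the points of $\tau^\circ$ generate $U(\tau)$, because $[x]=2[x+\epsilon u]-[x+2\epsilon u]$ with $u$ pointing into $\tau^\circ$. Second, the curves meeting $Y_\tau^\circ$ span the numerical classes of curves on $Y_\tau$ over $\Q$. This is clear if $e=\dim Y_\tau\le1$. If $e\ge2$, a divisor $D$ orthogonal to these curves is orthogonal to all intersections of $e-1$ very ample divisors. Then $D\cdot L^{e-1}=D^2\cdot L^{e-2}=0$, and $D$ is numerically trivial.

Hence $R_0(B)=R^{alg}$ and $\CH_0(B)=U(B)/M$. Finally, $U(\tau)$ is generated by the symbols $\sym\rho s$ with $\rho\subset\tau$, and the product of $\gamma_C\otimes c$ with such a symbol can be computed in $N_\rho$. There we write $\gamma_C=u_0+\sum_\sigma(Y_\sigma\cdot C)u_\sigma$, where $u_0\in T_\rho$ and $u_\sigma\in T_\sigma$ has new coordinate $1$. Since $u_0\wedge[\rho]=0$ and $u_\sigma\wedge[\rho]=-[\sigma]$, we get
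$$(\gamma_C\otimes c)\sym\rho s=-\sym{\rho\cdot C}{c\wedge s}.$$
So $M$ is generated by the elements in \eqref{eq:R2}.
\end{proof}

\begin{thm}\label{thm:lifting}
Every element of $R_0(B)$ is the image of a zero-cycle on $X$ that is rationally equivalent to zero. The map $\CH_0(X)\to\CH_0(B)$ is surjective, and its kernel is generated by differences of points with the same tropicalisation.
\end{thm}
\begin{proof}
The first assertion is the equality $R_0(B)=R^{alg}$. The second follows, because $Z_0(X)\to Z_0(B)$ is surjective with kernel generated by these differences.
\end{proof}

\section{Tropical forms and the structure of tropical Chow groups}\label{sec:forms}

\subsection{Tropical forms are harmonic}

\begin{defn}\label{def:forms}
For $p\ge1$, put
$$\Omega_p=(C_p\otimes\Q)\Big/\Big(\Rel_p+\sum_j\partial_jC_{p+1}\otimes\Q\Big).$$
A \emph{tropical $p$-form} is an element of the dual space $\Omega^p$. Let $C_p^j\subset C_p$ be spanned by the cells with $d_j\ge1$. The group of \emph{periods} is
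$$
\Pi_p=\Big\{\sum_jz_j\otimes w_j\ :\ z_j\in C_p^j,\ \ \sum_j\partial_jz_j\in\Rel_{p-1}\Big\}\subset\Omega_p\otimes\R .
$$
\end{defn}

A cochain $a$ killed by all $\partial_j$ is the same thing as a compatible family of constant $p$-forms on the cells, $a(\sigma)$ being the value on $[\sigma]$. Vanishing on $\Rel_p$ is the balancing condition for forms. It says that for each $(p-1)$-cell $\rho$ the divisor
$$
D_\rho(a)=\sum_{\sigma\text{ cofacet of }\rho}a(\sigma)Y_\sigma
$$
is numerically trivial on $Y_\rho$.

In this subsection chains and cochains have real coefficients, and $\delta$ is the coboundary. We attach two positive weights to each cell:
$$
m(\sigma)=L^{n-\dim\sigma}\cdot Y_\sigma,\qquad \vol(\sigma)=\prod_j\frac{w_j^{d_j(\sigma)}}{d_j(\sigma)!}.
$$
We regard $\vol(\sigma)$ as a polynomial in $w$, and write $\vol_j$ and $\vol_{ij}$ for its partial derivatives. A facet of $\sigma$ of type $j$ has volume $\vol_j(\sigma)$. For a cochain $a$, we denote by $\vol\cdot a$ the cochain $\sigma\mapsto\vol(\sigma)a(\sigma)$, and by $ma$ the \emph{chain} $\sum_\sigma m(\sigma)a(\sigma)\sigma$. Then
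\begin{equation}\label{eq:coboundary}
\delta(\vol\cdot a)(\eta)=\sum_j\vol_j(\eta)\,a(\partial_j\eta).
\end{equation}
The coefficient of $\rho$ in $\partial(ma)$ is the $L$-degree of $D_\rho(a)$. So $ma$ is a cycle if and only if all these degrees vanish.

On $r$-tuples of $q$-cochains, define the symmetric bilinear form
$$
Q(S,S')=\sum_{\dim\eta=q}m(\eta)\sum_{i,j}\vol_{ij}(\eta)S_i(\eta)S'_j(\eta).
$$
Differentiating the monomial $\vol(\eta)$ gives
\begin{equation}\label{eq:AF}
\sum_{i,j}\vol_{ij}s_is_j=\frac1{\vol}\Big(\sum_j\vol_js_j\Big)^2-\vol\sum_j\frac{d_js_j^2}{w_j^2}.
\end{equation}
This is the Alexandrov--Fenchel inequality for a product of simplices, with its error term. For a $(q-1)$-cochain $a$, write $\nabla a=(a\circ\partial_j)_j$.

\begin{lem}\label{lem:garland}
For $2\le q\le n$ and every $(q-1)$-cochain $a$,
$$
Q(\nabla a,\nabla a)=-\sum_{\dim\rho=q-2}\vol(\rho)\;D_\rho(a)^2\cdot L^{n-q}.
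$$
\end{lem}
\begin{proof}
We expand $\sum_\rho\vol(\rho)D_\rho(a)^2\cdot L^{n-q}$ and collect the terms by $q$-cells $\eta$. For a facet $\sigma$ of $\eta$, let $a_\sigma$ be the value of $a$ on $\sigma$ with the orientation induced by $\eta$.

Let $\sigma\neq\sigma'$ be cofacets of $\rho$. The divisors $Y_\sigma$ and $Y_{\sigma'}$ meet transversally, along the $Y_\eta$ for which $\eta$ contains both cells. Suppose that $\sigma,\sigma'$ have types $i,j$ in $\eta$. Then $\vol(\rho)=\vol_{ij}(\eta)$. With the orientations induced by $\eta$, the two facets induce opposite orientations on $\rho$. So the ordered pair $(\sigma,\sigma')$ contributes $-m(\eta)\vol_{ij}(\eta)a_\sigma a_{\sigma'}$. Two distinct facets of $\eta$ fail to share a facet only if they have the same type $j$ and $d_j(\eta)=1$, in which case $\vol_{jj}(\eta)=0$.

Now fix a $(q-1)$-cell $\sigma$. If $\rho$ is its facet $\{x_v=0\}$, the normal bundle of $Y_\sigma$ in $Y_\rho$ is $\cO(Y_v)|_{Y_\sigma}$. So the self-intersections of $Y_\sigma$ contribute
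$$
a(\sigma)^2\sum_j\vol_j(\sigma)\sum_{v\in I_j(\sigma)}Y_v\cdot Y_\sigma\cdot L^{n-q}.
$$
By \eqref{eq:trivial}, the inner sum equals $-\sum m(\eta)$, taken over the cells $\eta$ having $\sigma$ as a facet of type $j$. For these cells $\vol_j(\sigma)=\vol_{jj}(\eta)$.

Altogether, each ordered pair of facets of $\eta$ of types $i,j$, distinct or not, contributes $-m(\eta)\vol_{ij}(\eta)a_\sigma a_{\sigma'}$. The total is $-Q(\nabla a,\nabla a)$.
\end{proof}

Call an $r$-tuple $S$ of $q$-cochains \emph{admissible} if
\begin{enumerate}
\item[(a)] each chain $mS_j$ is a boundary, and
\item[(b)] $S_j(\partial_i\eta)=-S_i(\partial_j\eta)$ for every $(q+1)$-cell $\eta$ with $d_i(\eta),d_j(\eta)\ge1$.
\end{enumerate}
Put $g_S=\sum_j\vol_j\cdot S_j$. Since $\vol_{ij}(\eta)$ is symmetric, and vanishes unless $d_i(\eta),d_j(\eta)\ge1$, condition (b) gives
\begin{equation}\label{eq:cocycle}
\delta g_S(\eta)=\sum_{i,j}\vol_{ij}(\eta)S_j(\partial_i\eta)=0 .
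\end{equation}
For fixed $S$, this is an identity of polynomials in $w$.

The next proposition is the key step. It says that a solution of an ordinary Laplace-type problem on $B$ automatically satisfies a much larger system of equations.

\begin{prop}\label{pr:rigidity}
Let $1\le q\le n+1$, and let $S$ be an admissible tuple of $q$-cochains. Let $a$ be a $(q-1)$-cochain such that $ma$ is a cycle and $\delta(\vol\cdot a)=g_S$. Then $a$ vanishes on $\Rel_{q-1}$, and $a(\partial_j\eta)=S_j(\eta)$ whenever $d_j(\eta)\ge1$.
\end{prop}
\begin{proof}
For $q=1$ the conclusion restates $\delta a=g_S$. For $q=n+1$ there are no $q$-cells, and the $D_\rho(a)$ are divisors of degree zero on curves. So assume $2\le q\le n$.

Differentiating \eqref{eq:cocycle} with respect to $w_i$ shows that $\sum_j\vol_{ij}\cdot S_j$ is a cocycle. It therefore vanishes on the boundary $mS_i$, and summing over $i$ gives $Q(S,S)=0$. Similarly, differentiating \eqref{eq:coboundary} gives
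$$Q(S,\nabla a)=\sum_i\delta(\vol_i\cdot a)(mS_i)=0.$$
So $E=S-\nabla a$ satisfies $Q(E,E)=Q(\nabla a,\nabla a)$.

By hypothesis $\sum_j\vol_j\cdot E_j=0$. Applying \eqref{eq:AF} to $Q(E,E)$ and Lemma~\ref{lem:garland} to $Q(\nabla a,\nabla a)$, we obtain
$$
\sum_\eta m(\eta)\vol(\eta)\sum_j\frac{d_j(\eta)E_j(\eta)^2}{w_j^2}
\;=\;\sum_\rho\vol(\rho)\,D_\rho(a)^2\cdot L^{n-q}.
$$
Every term on the left is non-negative. Each $D_\rho(a)$ has degree zero, so by the Hodge index theorem every term on the right is non-positive. Hence all terms vanish. Thus $E_j(\eta)=0$ when $d_j(\eta)\ge1$, and every $D_\rho(a)$ is numerically trivial.
\end{proof}

\begin{cor}\label{cor:hodge}
For $p\ge1$, the maps $a\mapsto\vol\cdot a$ and $a\mapsto ma$ induce isomorphisms
$$\Omega^p\otimes\R\cong H^p(B;\R),\qquad \Omega^p\otimes\R\cong H_p(B;\R).$$
\end{cor}
\begin{proof}
If $a\in\Omega^p\otimes\R$, then $\vol\cdot a$ is a cocycle and $ma$ is a cycle. The converse is Proposition~\ref{pr:rigidity} with $S=0$. Give the cochains the inner product with weights $m(\sigma)/\vol(\sigma)$. Then $ma$ is a cycle exactly when $\vol\cdot a$ is orthogonal to the coboundaries, and each cohomology class has a unique representative with this property. This gives the first isomorphism. The second follows because $(\vol\cdot a)(ma)>0$ for $a\ne0$.
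\end{proof}

\begin{cor}\label{cor:solve}
Let $1\le q\le n$, and let $S$ be an admissible tuple of $q$-cochains. Then there is a $(q-1)$-cochain $a$ that vanishes on $\Rel_{q-1}$ and satisfies $a(\partial_j\eta)=S_j(\eta)$ whenever $d_j(\eta)\ge1$.
\end{cor}
\begin{proof}
Let $b\in\Omega^q\otimes\R$. Each $\vol_j\cdot b$ is a cocycle, by the derivative of \eqref{eq:coboundary}. Hence
$$g_S(mb)=\sum_j(\vol_j\cdot b)(mS_j)=0.$$
By Corollary~\ref{cor:hodge}, the cocycle $g_S$ vanishes on all of $H_q(B;\R)$, so it is a coboundary. Choose a primitive $\vol\cdot a$ orthogonal to the coboundaries, and apply Proposition~\ref{pr:rigidity}.
\end{proof}

\subsection{The filtration}
Let $F^p\subset\CH_0(B)$ be generated by the symbols $\sym\sigma s$ with $\dim\sigma\ge p$. Geometrically, it is generated by alternating sums of the vertices of small boxes of dimension at least $p$.

\begin{thm}\label{thm:structure}
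We have $F^1=\CH_0(B)_{\hom}$ and $F^{n+1}=0$. For every $p\ge1$, the symbols induce an isomorphism
\begin{equation}\label{eq:graded}
(\Omega_p\otimes\ext p)\big/(\Pi_p\wedge\ext{p-1})\longrightarrow F^p/F^{p+1}.
\end{equation}
Moreover $\dim\Omega_p=\dim H_p(X^{an};\Q)$, and $\Pi_1$ is a lattice in $\Omega_1\otimes\R$.
\end{thm}
\begin{proof}
The dual of Corollary~\ref{cor:hodge} is an isomorphism
\begin{equation}\label{eq:dual}
H_p(B;\R)\to\Omega_p\otimes\R,\qquad \sum c_\sigma\sigma\mapsto\sum c_\sigma\vol(\sigma)\sigma .
\end{equation}
For $p=1$ it maps the integral classes onto $\Pi_1$. This proves the last sentence.

We now use Proposition~\ref{pr:presentation}. It gives $\CH_0(B)/F^1=C_0/\partial C_1=\Z$, so $F^1$ is the subgroup of degree zero. It also shows that $\CH_0(B)/F^2$ is the quotient of $C_0\oplus(\Omega_1\otimes\R)$ by the relations $\partial\sigma=\sigma\otimes\vol(\sigma)$, one for each edge. A combination of these relations lies in the second summand exactly when it comes from a cycle. This proves the case $p=1$.

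Let $p\ge2$. Modulo $F^{p+1}$, the relations \eqref{eq:R1} and \eqref{eq:R2} show that the symbols of $p$-chains factor through $\Omega_p\otimes\ext p$. If $(z_j)$ defines a period and $s\in\ext{p-1}$, then
$$\sum_j\sym{z_j}{w_j\wedge s}=\Big\langle\sum_j\partial_jz_j,\,s\Big\rangle=0 .$$
So \eqref{eq:graded} is well defined and surjective.

Its source is a $\Q$-vector space. To prove injectivity, it therefore suffices to show that every $\Q$-linear map $\lambda$ from the source to $\R$ is induced by a homomorphism $\CH_0(B)/F^{p+1}\to\R$. By Proposition~\ref{pr:presentation}, such a homomorphism amounts to a family of real $q$-cochains $a_q(-;s)$, additive in $s\in\ext q$ and zero for $q>p$, such that for every $q$
\begin{equation}\tag{$*_q$}
a_q(\Rel_q;s)=0,\qquad a_q(\partial_j\eta;s)=a_{q+1}(\eta;w_j\wedge s)\quad\text{if }d_j(\eta)\ge1 .
\end{equation}
We construct these cochains by descending induction. At each step it is enough to define $a_q(-;s)$ for $s$ in a basis of $\ext q$.

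Put $a_p(\sigma;s)=\lambda(\sigma\otimes s)$. This satisfies $(*_p)$. Next let $s\in\ext{p-1}$. Since $\lambda$ kills the periods, the map
$$\bigoplus_jC_p^j\otimes\Q\to\R,\qquad(z_j)\mapsto\sum_ja_p(z_j;w_j\wedge s),$$
vanishes on the kernel of $(z_j)\mapsto\sum_j\partial_jz_j\in(C_{p-1}\otimes\Q)/\Rel_{p-1}$. So it comes from a functional $a_{p-1}(-;s)$ on this quotient, which satisfies $(*_{p-1})$.

Suppose now that $1\le q\le p-1$ and that $a_q$ satisfies $(*_q)$. Adding an element of $\Omega^q\otimes\R$ to $a_q(-;s)$ does not affect $(*_q)$. By Corollary~\ref{cor:hodge}, we can therefore arrange that $ma_q(-;s)$ is a boundary for $s$ in a basis, and hence for all $s$. Note that this chain is a cycle to begin with, because $a_q(-;s)$ vanishes on $\Rel_q$.

For $s\in\ext{q-1}$, the tuple $S_j=a_q(-;w_j\wedge s)$ is then admissible. Condition (a) is the normalisation just made. Condition (b) holds because
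$$S_j(\partial_i\eta)=a_{q+1}(\eta;w_i\wedge w_j\wedge s)$$
is antisymmetric in $i$ and $j$. Corollary~\ref{cor:solve} provides a cochain $a_{q-1}(-;s)$ satisfying $(*_{q-1})$. This completes the induction.
\end{proof}

Let $W\subset\R$ be the $\Q$-span of $w_1,\dots,w_r$. In the next statement, a subspace $W'\supset W$ plays the role of a field of definition.

\begin{cor}\label{cor:roitman}
\begin{enumerate}
\item The kernel of $\alb$ is a $\Q$-vector space, and $\alb$ is bijective on torsion subgroups.
\item Let $W\subset W'\subset\R$ be a $\Q$-subspace of dimension $e$. A class in $F^{e+1}$ represented by points with coordinates in $W'$ is zero.
\end{enumerate}
\end{cor}
\begin{proof}
The kernel $F^2$ is a successive extension of $\Q$-vector spaces. So it is uniquely divisible, and is a direct summand of $F^1$. This proves the first part.

For the second, choose a $\Q$-linear projection $\pi:\R\to W'$. It fixes the $w_j$, so $\sym\sigma s\mapsto\sym\sigma{\pi s}$ preserves \eqref{eq:R1} and \eqref{eq:R2}. The resulting endomorphism of $\CH_0(B)$ kills $F^{e+1}$. By \eqref{eq:point}, it fixes the class of every point with coordinates in $W'$.
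\end{proof}

\subsection{Dimensionality}
For $p\ge1$, Proposition~\ref{pr:presentation} gives a homomorphism
$$
\Phi_p:\CH_0(B)\to\Omega_p\otimes\wedge^p(\R/W)
$$
that sends $\sym\sigma s$ to $\sigma\otimes s$ if $\dim\sigma=p$, and to zero otherwise. It is surjective on $F^p$ and zero on $F^{p+1}$.

\begin{thm}\label{thm:dimension}
The four conditions of Theorem~\ref{B} are equivalent.
\end{thm}
\begin{proof}
Theorem~\ref{thm:structure} shows that (3) and (4) are equivalent, and that they imply (2).

Assume (2). The compact torus $\Alb(B)$ is the image of a bounded subset of $C_1\otimes\R$. For an edge $\sigma$ and $|s|\le\vol(\sigma)$, the symbol $\sym\sigma s$ is a difference of two points. So a bounded number of differences represents every class, which is (1).

Finally, suppose that $\omega\in\Omega_p$ is non-zero for some $p\ge2$. By \eqref{eq:point}, the image under $\Phi_p$ of a sum of $N$ differences of points lies in $\Omega_p\otimes\wedge^pE$, for some subspace $E\subset\R/W$ of dimension at most $2Nn$. Since $\R/W$ is infinite-dimensional, we can choose linearly independent elements $s_{i1},\dots,s_{ip}$ for $1\le i\le l$ and form
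$$\omega\otimes\sum_{i=1}^l s_{i1}\wedge\dots\wedge s_{ip}.$$
Contracting with $p-1\ge1$ linear forms recovers each $s_{ij}$. So this element lies in $\Omega_p\otimes\wedge^pE$ only if $\dim E\ge pl$. As $l$ is arbitrary, (1) fails.
\end{proof}

By Theorem~\ref{thm:lifting}, when these conditions fail the group $\CH_0(X)_{\hom}$ is infinite-dimensional too, whatever the characteristic of $K$.

\begin{cor}\label{cor:rational}
If all $w_j$ are rational, then
$$
(\alb,\Phi_2,\dots,\Phi_n):\CH_0(B)_{\hom}\to\Alb(B)\oplus\bigoplus_{p\ge2}\Omega_p\otimes\wedge^p(\R/\Q)
$$
is an isomorphism, and \eqref{eq:rational} holds.
\end{cor}
\begin{proof}
The isomorphism \eqref{eq:dual} is now defined over $\Q$. Given a rational $p$-cycle $z=\sum c_\sigma\sigma$, put $z_j=\sum c_\sigma\vol_j(\sigma)\sigma$. The coefficient of $\rho$ in $\sum_j\partial_jz_j$ is $\vol(\rho)$ times its coefficient in $\partial z$, hence zero. By Euler's formula,
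$$\sum_jw_jz_j=p\sum_\sigma c_\sigma\vol(\sigma)\sigma.$$
So the $\Q$-span of $\Pi_p$ is $\Omega_p\otimes\Q$. By Theorem~\ref{thm:structure}, $\Phi_p$ induces an isomorphism on $F^p/F^{p+1}$ for each $p\ge2$. The map in the statement is thus a filtered map that is bijective on graded pieces. Formula \eqref{eq:rational} follows from \eqref{eq:dual}.
\end{proof}

\subsection{Tropical Chow groups of K3 surfaces and Calabi--Yau varieties}
Consider a maximally degenerate Calabi--Yau $n$-fold over $\C((t))$ with $h^{i,0}=0$ for $0<i<n$. Its Berkovich space has the rational homology of $S^n$ \cite{NX}. For a projective type III Kulikov model of a K3 surface, $B$ is a triangulated $2$-sphere.

\begin{prop}\label{pr:CY}
Suppose that $n\ge2$ and that $B$ has the rational homology of $S^n$. Choose a basis of the line $\Omega_n$, and let $P\subset\R$ be the $\Q$-span of the periods $\Pi_n$. Then
$$\CH_0(B)\cong\Z\oplus\wedge^n(\R/P).$$
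If all $w_j$ are rational, then $P=\Q$, and all points with rational coordinates have the same class $c_B$. If moreover $n=2$, a class of degree zero has the form $[x_1]+\dots+[x_d]-d\,c_B$ if and only if its image in $\wedge^2(\R/\Q)$ has rank at most $2d$.
\end{prop}
\begin{proof}
The first assertion is Theorem~\ref{thm:structure}. Suppose that the $w_j$ are rational. The proof of Corollary~\ref{cor:rational} gives $P=\Q$, and $\Phi_n$ is an isomorphism on $\CH_0(B)_{\hom}$. By \eqref{eq:point}, $\Phi_n$ vanishes on points with rational coordinates.

For $n=2$, the same formula shows that $\Phi_2$ vanishes on the $1$-skeleton, and sends the point $(y_1,y_2)$ of a $2$-cell $\sigma$ to $\sigma\otimes(y_1\wedge y_2)$. Some $2$-cell is non-zero in $\Omega_2$, and on it $y_1,y_2$ take all values modulo $\Q$. So the images of points are exactly the decomposable bivectors. The sums of $d$ of these are the bivectors of rank at most $2d$.
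\end{proof}

For a K3 surface defined over $\C((t))$, the Beauville--Voisin class \cite{BV} is represented by a point over a finite extension, and therefore tropicalises to $c_B$. The $d$-th step of O'Grady's filtration \cite{OG} consists of the sums of $d$ points and a multiple of this class. Proposition~\ref{pr:CY} shows that its image in $\wedge^2(\R/\Q)$ is exactly the set of bivectors of rank at most $2d$.

\end{document}
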